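\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{nntheorem}{Theorem}
\newtheorem{nndef}[nntheorem]{Definition}
\newtheorem{nncor}[nntheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\E}{\mathcal E}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\TT}{\mathtt T}

\title{Hodge--Riemann relations for tropical and tautological classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
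Tropicalization records a class on $\Mb_{g,n}$ through intersection numbers, so it factors through the tautological ring modulo numerical equivalence. We show that this ring satisfies the Hodge--Riemann relations, for all $n$ and all ample classes, if and only if $g\le 2$. In every genus $g\ge3$ the relations fail for all $n\ge 26$. The obstruction is built from maps to an elliptic curve and the cusp forms of weight $30$. In contrast, the tropical cycles of totally degenerate strata satisfy the relations in every genus.
\end{abstract}

\maketitle

\section{Introduction}

Cavalieri and Gross prove in \cite{CG} that tropical $\psi$ classes are tropicalizations of algebraic ones, and they propose tropical intersection theory as a way to study tautological rings. This leads to the following question.
\begin{quote}
\emph{Taken up to their intersection numbers, do tautological classes behave like the intersection ring of a smooth projective variety, tropical or algebraic?}
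\end{quote}
Section \ref{sec:results} states the answer. Section \ref{sec:context} relates it to earlier work and explains the idea of the proof.

\subsection{Results}\label{sec:results}

The behaviour in question is the following.

\begin{nndef}[Polarization]
A \textbf{space of degree $d$} is a finite-dimensional real vector space $M=\bigoplus_{k=0}^dM^k$ with a nondegenerate symmetric form that pairs $M^k$ with $M^{d-k}$. A self-adjoint operator $L$ of degree one \textbf{polarizes} $M$ if for all $k\le d/2$
\begin{equation}\label{eq:HR}
Q(x):=(-1)^k\langle L^{d-2k}x,x\rangle>0\qquad\text{for all } 0\ne x\in M^k \text{ with } L^{d-2k+1}x=0 .
\end{equation}
\end{nndef}

Elements of $M^k$ killed by $L^{d-2k+1}$ are called \emph{primitive}. The \emph{Hodge--Riemann relations} \eqref{eq:HR} imply the \emph{hard Lefschetz property}: $L^{d-2k}\colon M^k\to M^{d-k}$ is injective, hence bijective.

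We begin where the tropical theory of \cite{CGM,CG} is canonical, on the cones of explicit tropical curves, those with all vertices of genus zero. They are dual to the \emph{totally degenerate} strata. The tropicalization of a class $c$ gives each cone the integral of $c$ over the dual stratum. Let $\TT_{g,n}$ be the space of weights on explicit cones obtained in this way from linear combinations of totally degenerate strata. It inherits an intersection pairing, computed by $\psi$ classes in genus zero.

\begin{nntheorem}[Theorem \ref{thm:trop}]
For all $g$ and $n$, every ample class on $\Mb_{g,n}$ polarizes $\TT_{g,n}$.
\end{nntheorem}

Now let $R(\Mb_{g,n})$ be the tautological ring, and let $N(\Mb_{g,n})$ be its quotient by the classes that pair to zero with all tautological classes. This \textbf{numerical tautological ring}, or Gorenstein quotient, is determined by stable graphs and the Witten--Kontsevich numbers. It is the same whether one starts in Chow or in cohomology. In genus two, $R$ fails Poincar\'e duality for $n\geq 20$, but passing to $N$ restores the whole package.

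\begin{nntheorem}[Theorem \ref{thm:two}]
For $g\le2$ and all $n$, every ample class polarizes $N(\Mb_{g,n})$.
\end{nntheorem}

Our main result is that this happens in no other genus. Write $\lambda$ for the first Chern class of the Hodge bundle. It is nef, as are the $\psi$ classes.

\begin{nntheorem}[Theorem \ref{thm:three}, Theorem \ref{thm:all}]\label{thm:main}
Let $g\ge3$ and $n\ge26$, or $g=3$ and $n\ge 24$. Then the Hodge--Riemann relations fail on $N(\Mb_{g,n})$ for some ample class. More precisely, given any ample class $L$:
\begin{enumerate}
\item if $g=3$, they fail for $L+t\lambda$ for all sufficiently large $t$;
\item if $g\ge4$, they fail for $L+s\psi_n+t\lambda$ for some $s,t\ge0$.
\end{enumerate}
\end{nntheorem}

This restricts every model for the tautological intersection numbers, however it is constructed.

\begin{nncor}
Let $(g,n)$ be as in Theorem \ref{thm:main}. Let $A$ be a graded algebra with Poincar\'e duality in degree $3g-3+n$. Suppose that $A$ receives a graded homomorphism from the algebra of decorated stable graphs which preserves intersection numbers, and that the ample classes of $\Mb_{g,n}$ polarize $A$. Then $A$ is not spanned by tautological classes.
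\end{nncor}

Indeed, if the homomorphism were onto, then $A$ would equal $N(\Mb_{g,n})$.

\subsection{Context and commentary}\label{sec:context}

In genus zero the tautological ring is the Chow ring of the fan $\M_{0,n}^{\mathrm{trop}}$ \cite{Keel,GM}. The Hodge--Riemann relations hold for Chow rings of matroids \cite{AHK} and for smooth projective tropical varieties \cite{AP}, with no realizability assumption. They therefore give a test that a smooth tropical model in higher genus should pass.

On the algebraic side, Faber \cite{Faber} proposed that $R(\M_g)$ resembles the ring of algebraic classes on a smooth projective variety. The Poincar\'e duality part of this proposal was extended to $\Mb_{g,n}$, see \cite{Pan}. It holds in genus one \cite{Pet1}. It fails for $\Mb_{2,n}$ with $n\ge20$ \cite{PT,Pet2}, and more generally for $g\ge2$ and $2g+n\ge24$ \cite{Canning}. Recently it was disproved for $\M_{25}$ \cite{Pixton}, and a relation beyond the $3$-spin relations was found on $\Mb_{2,14}$ \cite{CKPPPS}. These results concern classes that are zero in $N$, which has Poincar\'e duality by construction. As far as we know, Theorem \ref{thm:main} is the first result showing that $N$ itself fails to behave like the ring of a projective variety.

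A class that is primitive, nonzero and of square zero contradicts \eqref{eq:HR}. Classes of square zero are easy to find. The Gromov--Witten classes of an elliptic curve $E$ are tautological, and a product of two of them is a Gromov--Witten class of $E\times E$, hence zero. The difficulty is to make one of them primitive without making it zero.

We do this with quasimodularity. When a Gromov--Witten class is integrated over a decorated stratum, each vertex of positive genus contributes a derivative of one of finitely many forms. Modulo derivatives, products of two such factors span very little. In weight $30$ they miss a cusp form that products of three factors reach. The corresponding component of a genus-three class is seen only by strata with three elliptic vertices, and multiplying it by $\lambda$ makes it numerically trivial. We correct this class so that it becomes primitive modulo $\lambda^2$. The Hodge--Riemann relations would then force it to be divisible by $\lambda^2$, and an explicit test class shows that it is not. The need for three vertices is the reason the phenomenon starts in genus three.

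Several ingredients are borrowed. Covers of elliptic curves first gave nontautological algebraic classes in \cite{GP}, and cusp forms govern the failure of duality in \cite{PT,Pet2}. Our linear algebra rests on \cite{CKS,Cattani,AHL}. Theorem \ref{thm:trop} is an application of the ideas of de Cataldo and Migliorini \cite{dCM} to the Torelli map.

We do not decide whether \eqref{eq:HR} fails for \emph{every} ample class, or whether hard Lefschetz alone can fail. The bounds on $n$ are not claimed to be sharp.

\subsection{Computations}
The only numerical input consists of the first two Fourier coefficients of two cusp forms of weight $30$. They are computed in Section \ref{sec:thirty}, which is independent of the geometry.

\subsection{Notations and conventions}
We work over $\mathbb C$, and $R\subseteq H^*$ denotes tautological cohomology with real coefficients. On a product of moduli spaces, $R$ and $N$ are the tensor products of the rings of the factors. Pullback and pushforward along forgetful maps $\pi$ and gluing maps $\iota$ are adjoint, so both descend to $N$. We often omit forgetful pullbacks from the notation, and we use base change for forgetful maps freely.

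For $g\ge2$, let $\omega_i$ be the pullback of $\psi_i$ from $\Mb_{g,\{i\}}$, and let $\Delta_{ij}$ be the pullback of the diagonal divisor from $\Mb_{g,\{i,j\}}$. Let $\delta_I$ be the divisor with a rational tail marked by $I$. The divisor of curves with a nonseparating node is $\Delta_0$.

\section{Preliminaries}

\subsection{Polarized spaces}
All operators in this subsection commute, are self-adjoint and have degree one.

\begin{lemma}\label{lem:sub}
Let $L$ polarize a space $M$ of degree $d$.
\begin{enumerate}
\item $L$ polarizes every graded $L$-stable subspace on which the form is nondegenerate.
\item Let $K\subseteq K^\perp$ be graded and $L$-stable, with $L^{d-2k+1}K^k=K^{d-k+1}$ for $k\le d/2$. Then $L$ polarizes $K^\perp/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part is clear. In the second, a representative of a primitive class of $K^\perp/K$ can be changed by an element of $K$ so that it becomes primitive in $M$.
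\end{proof}

For an operator $\ell$ put
\[
M_\ell=M/\ker\ell,\qquad P_\ell M=\ker\ell/(\ker\ell\cap\ell M).
\]
With the form $\langle \ell x,y\rangle$, the first is a space of degree $d-1$. With the form $\langle x,y\rangle$, the second is a space of degree $d$.

\begin{lemma}\label{lem:descent}
If $L+t\ell$ polarizes $M$ for all $t\ge0$, then $L$ polarizes $M_\ell$ and $P_\ell M$.
\end{lemma}

\begin{proof}
The statement about $M_\ell$ is the descent lemma \cite[Lemma 1.16]{CKS}, in the form of \cite[Theorem 3.2]{Cattani}. It applies to each $L+t\ell$, so $L$ also polarizes $M_{\ell^2}=(M_\ell)_\ell$.

Let $x\in\ker\ell$ have degree $k\le d/2$, put $e=d-2k+1$, and suppose $L^ex\in\ell M$. Hard Lefschetz for $M_\ell$ gives $c\in M^{k-1}$ with $L^ex=L^e\ell c$. Then $x-\ell c$ is primitive in $M$, and $c$ is primitive in $M_{\ell^2}$. As $\ell x=0$,
\[
Q(x)=Q(x-\ell c)+Q_{M_{\ell^2}}(c)\ge0,
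\]
and equality forces $x=\ell c$.
\end{proof}

The next criterion is what we shall contradict.

\begin{proposition}\label{prop:criterion}
Suppose $L+s\psi+t\lambda$ polarizes a space $M$ of degree $d$ for all $s,t\ge0$. Let $y\in M^k$, with $k\le d/2$, satisfy
\[
\lambda y=\psi y=0,\qquad Q(y)=0,\qquad L^{d-2k+1}y\in\psi\ker\lambda+\lambda^2M.
\]
Then $y\in\psi M+\lambda^2M$.
\end{proposition}

\begin{proof}
Put $U=\ker\lambda/(\ker\lambda\cap\lambda^2M)$. There is an exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow P_\lambda(M_\lambda)\xrightarrow{\ \lambda\ }U\longrightarrow P_\lambda M\longrightarrow0 .
\end{equation}
We claim that it splits over $\R[\psi]$. This is trivial for $\psi=0$. In general we use the decomposition theorem for Lefschetz modules \cite[Theorems 1.4 and 1.5]{AHL}. It says that the graded $\R[\psi,\lambda]$-module $M$ is a direct sum of shifts of modules which, for suitable forms, are polarized by all $s\psi+t\lambda$ with $s,t>0$.

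The sequence \eqref{eq:ses} depends only on the module structure, so consider one such summand, of degree $d'$. By Lemma \ref{lem:descent}, the outer terms are polarized by $\psi+\lambda$, which acts on them as $\psi$. Their degrees are $d'-1$ and $d'$. Lift a primitive class of degree $i$ on the right to $p\in U$. By hard Lefschetz on the left, $\psi^{d'-2i+1}p=\psi^{d'-2i+1}\lambda c$ for some $c$. The corrected lifts $p-\lambda c$ define a splitting.

Consequently \eqref{eq:ses} stays exact after applying $P_\psi$. Its outer terms are then polarized by $L$, by Lemma \ref{lem:descent}. The class of $y$ in $P_\psi U$ is killed by $L^{d-2k+1}$. Its image on the right is primitive with $Q=0$, hence zero. So it comes from a class of degree $k-1$ on the left, which vanishes by hard Lefschetz. Thus $y=0$ in $P_\psi U$.
\end{proof}

\subsection{Curves of low genus}\label{sec:low}
We use the standard consequences of mixed Hodge theory \cite{Deligne}. The cohomology of a smooth proper stack surjects onto the lowest weight cohomology of the complement of a normal crossings divisor. The kernel is spanned by pushforwards from the normalization of the divisor.

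\smallskip\noindent\textsc{Genus one.}
All even cohomology of $\Mb_{1,m}$ is tautological \cite{Pet1}, and there is no odd cohomology for $m\le10$, see \cite{GP}. The curve $\M_{1,1}$ is affine, and the elliptic involution acts by $-1$ on the odd cohomology of a smooth fiber of $\Mb_{1,m}\to\Mb_{1,1}$. By the Leray spectral sequence, $R$ therefore surjects onto the $\SL_2$-invariant cohomology of this fiber, and the kernel consists of the classes pushed forward from $\Delta_0$.

The class $\lambda$ is a positive multiple of the fiber class. Hence $\lambda^2=0$, and the kernel above is $\ker\lambda$. Up to a positive constant, the pushforward of an even class from a smooth fiber is $\lambda$ times any extension of its invariant part.

\smallskip\noindent\textsc{A fixed curve.}
Let $C$ be smooth of genus $g\ge2$, let $V=H^1(C)$, and let $\Sp=\Sp(V)$. The fiber of $\Mb_{g,S}\to\Mb_g$ over $C$ is the Fulton--MacPherson space $C[S]$. By \cite{FM}, the algebra $H^*(C[S])$ is generated over $H^*(C^S)$ by the $\delta_I$, with relations
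\begin{equation}\label{eq:FM}
\delta_I\delta_{I'}=0\ \text{ for overlapping }I,I',\qquad \Delta_{ij}=\sum_{I\ni i,j}\delta_I,\qquad J_I\delta_I=0 .
\end{equation}
Here $J_I$ is the kernel of restriction to the diagonal indexed by $I$. By the fundamental theorems of invariant theory \cite{Weyl}, the ring $H^*(C^S)^{\Sp}$ is generated by the $\omega_i$ and $\Delta_{ij}$, and its relations are generated by relations involving at most $2g+2$ markings.

The \emph{size} of an irreducible representation of $\Sp$ is the number of boxes in its highest weight. As $H^*(C[S])$ is generated by $H^1$ and by invariant classes, the constituents of $H^j(C[S])\cong H^{2|S|-j}(C[S])$ have size at most $j$.

\smallskip\noindent\textsc{Genus two.}
The ring $R(\M^{\rt}_{2,m})$ is Gorenstein with socle in degree $m$ \cite{Tavakol}. So it restricts isomorphically onto $H^*(C[m])^{\Sp}$. For $m<20$, all even cohomology of $\Mb_{2,m}$ is tautological \cite[Theorem 3.8]{Pet2}.

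\smallskip\noindent\textsc{Genus three.}
By \cite[Section 10]{PTY}, the tautological cohomology of any fiber power of the universal curve over $\M_3$ is a sum of copies of three lines, embedded by tautological correspondences. They are spanned by
\[
1\in H^0(\M_3,\R),\qquad \nu\in H^1(\M_3,\mathbb V_{1,1,1}),\qquad\lambda\in H^2(\M_3,\R).
\]
Here $\nu$ is the Gross--Schoen class. Modulo $\lambda$ it is a quadratic polynomial $\nu_{ijk}$ in the classes $\omega$ and $\Delta$, symmetric in three markings. It follows that the tautological classes in the second step of the Leray filtration form the ideal $(\lambda)$. By invariant theory, those in the first step, that is, those vanishing on a fiber, form the ideal $(\lambda,\nu_{ijk})$.

\subsection{Gromov--Witten classes of an elliptic curve}\label{sec:GW}
Let $\QM=\R[G_2,G_4,G_6]$ be the ring of quasimodular forms, where $G_2=-\frac1{24}+\sum\sigma(d)q^d$. Let $D=q\frac d{dq}$. In weight $w\ge4$, the space $\QM_w$ is the direct sum of the modular forms and $D\,\QM_{w-2}$. Put
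\[
\E_1=\R[D]\langle1,G_2\rangle,\qquad \E_2=\R[D]\langle1,G_2,G_4\rangle,\qquad \E_3=\R[D]\,\QM_{\le12}.
\]

Let $E$ be an elliptic curve, with a symplectic basis $\alpha,\beta$ of $H^1(E)$. Define
\[
\Omega_h(\gamma_1,\dots,\gamma_m)=\sum_{d\ge0}q^d\,\pi_*\Big([\Mb_{h,m}(E,d)]^{\mathrm{vir}}\prod\ev_i^*\gamma_i\Big)\in H^*(\Mb_{h,m})[[q]].
\]
Besides the splitting formula and monodromy invariance, we use three facts.
\begin{enumerate}
\item[(E1)] The coefficients of $\Omega_h$ are tautological \cite{Janda}.
\item[(E2)] $\Omega_h(\gamma)$ is quasimodular of weight $2h-2+\sum\deg\gamma_i$, where $\deg$ is the real degree. If all $\gamma_i$ are odd, then $\partial\Omega_h(\gamma)/\partial G_2$ is the sum of $\iota_*\Omega_{h-1}(\gamma,1,1)$ and of the classes $\iota_*(\Omega_{h_1}(\gamma_I,1)\otimes\Omega_{h_2}(\gamma_{I^c},1))$ over all splittings \cite[Theorems 2 and 3, Corollary 1]{OP}.
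\item[(E3)] For $h\ge1$, the product of a coefficient of $\Omega_h(\gamma)$ and a coefficient of $\Omega_h(\gamma')$ is zero.
\end{enumerate}
To see (E3), note that the product is a sum of Gromov--Witten classes of $E\times E$ \cite{Behrend}. These vanish in nonzero curve classes because of the holomorphic two-form \cite{KL}, and in the zero class because $\lambda_h^2=0$.

For $d>0$, the space $\Mb_{1,m}(E,d)$ has $\sigma(d)$ components. Each is the product of $E$ with a smooth fiber of $\Mb_{1,m}\to\Mb_{1,1}$. For $d=0$ the virtual class is $-\lambda$. Hence
\begin{equation}\label{eq:one}
\Omega_1\in\lambda R[[q]]\qquad\text{and}\qquad\lambda\,\Omega_1=0 .
\end{equation}
For $h\ge2$, let $\pi$ forget the first two markings $\star$ and $\bullet$, and put
\[
\Theta_{h,s}=\pi_*\big(\omega_\star\omega_\bullet\,\Omega_h(\alpha,\beta,\alpha^{\times s},\beta^{\times s})\big)\in R^{h+s}(\Mb_{h,2s})\otimes\QM_{2h+2s}.
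\]

\section{Explicit tropical curves and genus two}

In this section $H=\bigoplus_kH^{k,k}(\Mb_{g,n},\R)$. It is polarized by every ample class $L$.

\begin{theorem}\label{thm:trop}
Every ample class polarizes $\TT_{g,n}$.
\end{theorem}

\begin{proof}
Let $Z$ be the locus of totally degenerate curves, and let $I\subseteq H$ be the span of its strata. By definition $\TT_{g,n}=I/(I\cap I^\perp)$. The locus $Z$ is the image of $\Mb_{0,2g+n}$, whose homology is spanned by strata \cite{Keel}. So $I$ is the image of the cohomology with supports in $Z$.

Let $t$ be the Torelli map to the Satake compactification of $\mathcal A_g$. Then $Z$ is the fiber over the zero-dimensional cusp, and $\lambda$ is the pullback of an ample class. By the decomposition theorem \cite{BBD}, $Rt_*\R$ is the sum of a complex supported at the cusp and of shifted intersection complexes with other supports. Accordingly $I=I_0\oplus I'$.

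The summand $I_0$ injects into $H^*(Z)$, so it meets $I^\perp$ trivially. An intersection complex with support of positive dimension has local cohomology at a point only above the middle degree. By hard Lefschetz for intersection cohomology, $I'\subseteq\lambda H$. Since $\lambda I=0$, we get $I\cap I^\perp=I'=I\cap\lambda H$. Thus $\TT_{g,n}$ is a nondegenerate $L$-stable subspace of $P_\lambda H$, and Lemmas \ref{lem:descent} and \ref{lem:sub} apply.
\end{proof}

\begin{theorem}\label{thm:two}
For $g\le2$, every ample class polarizes $N(\Mb_{g,n})$.
\end{theorem}

\begin{proof}
For $g\le1$ we have $N=H$. Let $g=2$ and $d=n+3$, and let $B\subseteq H$ be the kernel of restriction to $\M^{\rt}_{2,n}$. The space $\M_2$ is affine of dimension three, and the hyperelliptic involution acts by $-1$ on the odd cohomology of the fibers of $\pi\colon\M^{\rt}_{2,n}\to\M_2$. So the even cohomology of $\M^{\rt}_{2,n}$ has only the Leray pieces $H^0(\M_2,R^*\pi_*\R)$ and $H^2(\M_2,R^*\pi_*\R)$. The tautological ring maps isomorphically onto the first.

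The degree $k$ part of $H/(R+B)$ is therefore the $(k,k)$ part of $W_{2k}H^2(\M_2,R^{2k-2}\pi_*\R)$. By hard Lefschetz on the fibers of $\pi$, the map $L^{d-2k+1}$ is a bijection from degree $k-1$ to degree $d-k$ of this quotient. Dually, $K=(R+B)^\perp$ satisfies $L^{d-2k+1}K^k=K^{d-k+1}$.

Classes in $B^\perp$ come from the compactly supported cohomology of $\M^{\rt}_{2,n}$. As $\M_2$ is affine, this lies in the third Leray step. Hence $K\subseteq B^\perp\subseteq B\subseteq K^\perp$, and $L$ polarizes $K^\perp/K$ by Lemma \ref{lem:sub}(2).

The divisors outside $\M^{\rt}_{2,n}$ are built from genus-one spaces. So $K^\perp=R+B=R+O$, where $O$ consists of pushforwards from $H^{\mathrm{odd}}\otimes H^{\mathrm{odd}}$. Tautological classes restrict to even$\,\otimes\,$even classes, so $O$ is orthogonal to $R$. The image of $R$ in $K^\perp/K$ is therefore nondegenerate. This image is $N$, and Lemma \ref{lem:sub}(1) applies.
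\end{proof}

\section{Maps to an elliptic curve up to numerical equivalence}

\subsection{The contribution of a vertex}

\begin{lemma}\label{lem:vertex}
For $h=1,2,3$, the integral of $\Omega_h(\gamma)$ against a monomial in $\psi$ classes, $\kappa$ classes and $\lambda$ lies in $\E_h$.
\end{lemma}

\begin{proof}
Let $h=1$. On the component of $\Mb_{1,m}(E,d)$ given by an isogeny $f$, the integral is an $\SL_2$-invariant polynomial in $f^*\alpha$ and $f^*\beta$. So it is a polynomial in $\int f^*(\alpha\beta)=d$, and there are $\sigma(d)$ components.

Let $h\ge2$. Since $E$ contains no rational curves, stable maps have stable domains. Put $\kappa_j(\gamma)=\pi_*(\omega^{j+1}\ev^*\gamma)$ on $\Mb_{h,0}(E,d)$. Forget the markings one at a time, using the comparison formulas for $\psi$ and $\kappa$ classes. The integrand pushes forward to a polynomial in $\lambda$ and the $\kappa_j(\gamma)$, $j\ge-1$, which does not depend on $d$. The factor $\kappa_{-1}(\gamma)=d\int_E\gamma$ acts on generating series as a multiple of $D$.

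It remains to treat $\lambda^e\prod\kappa_{j_i}(\gamma_i)$ with all $j_i\ge0$. Its series is $\int\lambda^e\prod\omega_i^{j_i+1}\,\Omega_h(\gamma)$, of weight $2h-2+\sum\deg\gamma_i$. The real virtual dimension is $4h-4$, so $\sum\deg\gamma_i\le4h-4$ and the weight is at most $6h-6$. This settles $h=3$. For $h=2$ we have $\QM_{\le 6}\subseteq\E_2+\R G_6$. In weight six the insertions have total degree four, so the constant term vanishes and $G_6$ does not occur.
\end{proof}

\subsection{Divisibility in genus two}

\begin{proposition}\label{prop:divtwo}
All coefficients of $\Omega_2(\gamma)$ lie in $\lambda N(\Mb_{2,m})$.
\end{proposition}

\begin{proof}
An insertion $1$ is a pullback. An insertion $\alpha\beta$ is obtained by restricting to a divisor $\delta_{\{i,j\}}$. By monodromy invariance, $\alpha$ and $\beta$ must occur equally often, and with no insertions the class vanishes by translation invariance. So it suffices to treat
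\[
\Omega^{(s)}=\Omega_2(\alpha^{\times s+1},\beta^{\times s+1}),\qquad s\ge0 .
\]

We first describe the coefficient of $q$. Let $F$ be the fiber of $\Mb_{2,m}\to\Mb_2$ over a union $E_1\cup E_2$ of two elliptic curves. For an $\SL_2\times\SL_2$-invariant class $u$ on $F$, put
\[
[u]=\sum_I\iota_*(\lambda_{(1)}u_I)\ \in N/\lambda N .
\]
Here $u_I$ is a tautological class on $\Mb_{1,I\sqcup\{*\}}\times\Mb_{1,I^c\sqcup\{*\}}$ extending the restriction of $u$ to the corresponding component of $F$, and $\lambda=\lambda_{(1)}+\lambda_{(2)}$ on this product. Two extensions differ by a sum of a class killed by $\lambda_{(1)}$ and a class killed by $\lambda_{(2)}$. On the latter, $\lambda_{(1)}$ acts as $\lambda$. So $[u]$ is well defined. The bracket commutes with forgetful pullbacks and with multiplication by tautological classes. If $u'$ is obtained from $u$ by exchanging $E_1$ and $E_2$, then $[u]+[u']=0$.

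Let $\eta^k_{ij}\in H^1(E_k)\otimes H^1(E_k)$ be the standard invariant class in the markings $i,j$. Put
\[
\epsilon_s=\big[\det(\eta^1_{i,s+j})_{i,j=1}^s\big].
\]
A stable map of degree one is an isomorphism on $E_1$ and contracts a tail of genus one. Unmarked, these maps form a family $E\times\Mb_{1,1}$ of the expected dimension. On it we have $\ev_i^*\alpha=\alpha+A_i$ and $\ev_i^*\beta=\beta+B_i$, where $A,B$ is a basis of $H^1(E_1)$ and the subscript indicates the marking. The invariant part of $A^{\otimes s}\otimes B^{\otimes s}$ is a nonzero multiple of the determinant above. Integrating over $E$, we find that the coefficient of $q$ in $\Omega^{(s)}$ is a combination of pullbacks of $\epsilon_s$. Likewise the coefficient of $q$ in $\Theta_{2,s}$ is a nonzero multiple of $\epsilon_s$.

Now suppose that $\Omega^{(s')}$ vanishes in $N/\lambda N$ for all $s'<s$. Then $\epsilon_{s'}=0$ for $s'<s$. By (E2) and \eqref{eq:one}, the series $\Omega^{(s)}$ is a modular form with values in $N/\lambda N$. Its constant term is a multiple of $\lambda_2=\lambda^2/2$, so it is a cusp form, of weight $2s+4$. By the splitting formula and Lemma \ref{lem:vertex}, its components lie in $\E_1\E_1+\E_2$. By Lemma \ref{lem:twofactor} it vanishes if $s$ is odd, and for even $s$ it suffices to prove $\epsilon_s=0$.

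The class $\eta_{ij}=\eta^1_{ij}+\eta^2_{ij}$ is the restriction of a divisor class on $\Mb_{2,\{i,j\}}$. Indeed, up to a scalar it is the pullback of the Poincar\'e bundle by the Abel--Jacobi sections $2p_i-K$ and $2p_j-K$, which are defined on curves of compact type. Expanding by minors and using $\epsilon_{s'}=0$, we get
\[
0=[\det\eta^1]+[\det(\eta-\eta^1)]=(1+(-1)^s)\,\epsilon_s.\qedhere
\]
\end{proof}

\subsection{A class in genus three}
Proposition \ref{prop:phi} provides a linear form $\phi$ on $\QM$, zero outside weight $30$, such that
\begin{equation}\label{eq:phi}
\phi(D\,\QM+\E_1\E_2+\E_3)=0,\qquad\phi(\E_1\E_1\E_1)\ne0 .
\end{equation}
On $\QM_{30}$ it is a finite combination of Fourier coefficients. Define
\[
a=\phi(\Theta_{3,12})\in R^{15}(\Mb_{3,24}).
\]

\begin{proposition}\label{prop:a}
The class $a$ has the following properties.
\begin{enumerate}
\item It is alternating in the first twelve markings and in the last twelve.
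\item Let $\pi_i$ and $\pi_{ij}$ forget the indicated markings. Then $\pi_{i*}a$, $\pi_{i*}(\omega_ia)$ and $\pi_{ij*}(\Delta_{ij}a)$ vanish.
\item In $N$, both $\lambda a$ and the pullback of $a$ to $\Mb_{2,26}$ vanish.
\item In $N$, the pullback of $a$ to a boundary divisor $\Mb_{1,k}\times\Mb_{2,l}$ is divisible by $\lambda^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because $\alpha$ and $\beta$ are odd. In (2), the first class vanishes since a class of degree one has zero fiber integral. The second vanishes by antisymmetry in $i$ and one of $\star,\bullet$. The third vanishes by antisymmetry if $i$ and $j$ carry the same insertion. Otherwise it equals $\pm\phi(D\Theta_{3,11})=0$.

For (3), consider strata of genus three with at most two vertices of positive genus, decorated by $\psi$, $\kappa$ and $\lambda$. Their span is stable under forgetful pullback, and under multiplication by $\lambda$ and by $\omega_i=\psi_i-\sum_{I\ni i}\delta_I$. By Lemma \ref{lem:vertex}, the integral of $\Omega_3$ against such a stratum lies in $\E_1\E_2+\E_3$. So $a$ is orthogonal to all of them. This includes every stratum in $\Delta_0$. The remaining strata have three vertices of genus one, and $\lambda\Omega_3$ vanishes on them by \eqref{eq:one}.

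For (4), the splitting formula, \eqref{eq:one} and Proposition \ref{prop:divtwo} express the pullback as $\sum\lambda u_i\otimes\lambda v_i$. We may take the $\lambda u_i$ linearly independent. Since $\lambda a=0$ and $\lambda^2=0$ in genus one, all $\lambda^2v_i$ vanish. So the pullback equals $\frac12\lambda^2\sum u_i\otimes v_i$.
\end{proof}

\section{Failure of the Hodge--Riemann relations}

\subsection{Relations on a fiber}
Write $X_S=\Mb_{3,S}$, and let $C$ be a smooth curve of genus three. Let $\bb\subseteq R(X_S)$ be the ideal generated by $\lambda$ and by the pushforwards of tautological classes from the boundary divisors outside $\M^{\rt}_{3,S}$. It is stable under forgetful pullback.

For disjoint sets $S$ and $T$, let $A_{S,T}\subseteq R(X_{S\sqcup T})$ be the subring generated by all $\omega_i$ and $\Delta_{ij}$ and by the pullbacks of the $\delta_I$ from $X_S$. Every divisor class on $X_S$ lies in $A_{S,\emptyset}+\bb$.

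\begin{lemma}\label{lem:fiber}
\begin{enumerate}
\item The classes $\nu_{ijk}\nu_{i'j'k'}$, $\pi_{i*}\nu_{ijk}$ and $\pi_{i*}(\omega_i\nu_{ijk})$ lie in $\bb$. So does $\nu_{ijk}-\pi_*(\Delta_{iu}\Delta_{jv}\Delta_{kw}\nu_{uvw})$, where $\pi$ forgets $u,v,w$.
\item Restriction to the fiber over $C$ maps $A_{S,T}$ onto $H^*(C[S]\times C^T)^{\Sp}$. Its kernel is contained in $\sum\nu_{ijk}A_{S,T}+\bb$.
\end{enumerate}
\end{lemma}

\begin{proof}
With at most eight markings, the divisors outside $\M^{\rt}_{3,S}$ are covered by $\Mb_{2,m}$ with $m\le10$, and by $\Mb_{1,k}\times\Mb_{2,l}$ with $k,l\le9$. All their even cohomology is tautological. So a tautological identity that holds modulo $(\lambda)$ on $\M^{\rt}_{3,S}$ holds modulo $\bb$. Together with Section \ref{sec:low}, this proves (1).

It also shows that a polynomial in the $\omega_i$ and $\Delta_{ij}$ that vanishes on a power of $C$ is, modulo $\bb$, a combination of the $\nu_{ijk}$ with polynomial coefficients. This holds first for at most eight markings, and then for any number, because relations in eight markings generate all relations.

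The surjectivity in (2) is invariant theory. For the kernel, take invariants in the presentation \eqref{eq:FM}. Its first two relations hold on $X_S$. An invariant element of $J_I\otimes H^*(C^T)$ is represented by a polynomial $P$ in the $\omega_i$ and $\Delta_{ij}$. Identify all markings in $I$, replacing $\Delta_{ij}$ by $-\omega_i$ for $i,j\in I$. This gives a polynomial $P'$ that vanishes on a power of $C$, with $\delta_IP=\delta_IP'$ on $X_{S\sqcup T}$. The previous paragraph applies to $P'$.
\end{proof}

The next lemma is needed only for $g\ge4$.

\begin{lemma}\label{lem:psi}
Let $|S|=25$, let $0\in S$, and let $L$ be ample on $X_S$. Then $\psi_0L$ is injective on the sum of the constituents of size $23$ in $H^{23}(C[S])$.
\end{lemma}

\begin{proof}
A class $u$ in this sum is pulled back from $C^S$. It has the form $\sum u_{ij}$, where $u_{ij}$ is $1$ in the markings $i,j$ and a traceless element of $V^{\otimes23}$ in the others. Suppose $\psi_0Lu=0$. The descent lemma \cite[Theorem 3.2]{Cattani}, applied to the full cohomology of $C[S]$ and the nef class $\psi_0$, gives $\psi_0u=0$.

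For $k\ne0$ we have $\pi_{k*}u=0$, because $H^{21}$ has no constituent of size $23$. Since $\psi_0=\pi_k^*\psi_0+\delta_{\{0,k\}}$, applying $\pi_{k*}$ to $\psi_0u=0$ shows that $u$ vanishes on the diagonal $p_0=p_k$. Hence $\delta_Iu=0$ for all $I\ni0$, and so $\omega_0u=0$. This gives $u_{0j}=0$ for all $j$. Restriction to $p_0=p_k$ then gives $u_{kj}=0$.
\end{proof}

\subsection{An almost primitive class}

\begin{proposition}\label{prop:x}
Let $S=\{1,\dots,n\}$ and let $L$ be ample on $X_S$. Assume one of the following:
\begin{enumerate}
\item[(i)] $n\ge24$, $\varpi=1$ and $\Lambda=L^{n-23}$;
\item[(ii)] $n=25$, $\varpi=\psi_{25}$ and $\Lambda=\psi_{25}L$.
\end{enumerate}
Then there is a class $x\in N^{15}(X_S)$ with
\[
\lambda x=0,\qquad x^2=0,\qquad\Lambda x\in\lambda^2N,\qquad\varpi x\notin\lambda^2N .
\]
\end{proposition}

\begin{proof}
In both cases $\Lambda$ has degree $n-23$. Let $T=\{1',\dots,24'\}$ be new markings, and let $a_T$ be the class $a$ on these markings. By Proposition \ref{prop:a}(3) and (4),
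\begin{equation}\label{eq:ba}
\bb\cdot a_T\subseteq\lambda^2N
\end{equation}
on every space whose markings contain $T$. We look for $x$ of the form $\pi_*(\theta a_T)$, with $\theta\in R^{24}(X_{S\sqcup T})$. Any such class has $\lambda x=0$. It also has $x^2=0$: by base change, $x^2$ is a pushforward of a multiple of $a_Ta_{T'}$ for a second copy $T'$ of $T$, and $a_Ta_{T'}=0$ by (E3).

\smallskip\noindent\textsc{Step 1: error terms.}
Let $U$ be a set of three further markings. For $\tau\in A_{S,T\sqcup U}$ put
\[
\Psi(\tau)=\pi_*(\tau\,a_T\,\nu_U)\in N(X_S)/\lambda^2N(X_S).
\]
By Lemma \ref{lem:fiber} and \eqref{eq:ba}, this depends only on the image of $\tau$ in $H^*(C[S]\times C^{T\sqcup U})^{\Sp}$. As a map on these invariants, $\Psi$ commutes with multiplication by divisor classes of $X_S$.

Let $W\subseteq V^{\otimes T}$ consist of the traceless tensors that are symmetric in the first twelve factors and in the last twelve. We claim that $\Psi$ factors through the projection to
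\[
\big(H^*(C[S])\otimes W\otimes\textstyle\bigwedge^3V\big)^{\Sp}.
\]
Indeed, an invariant with an even K\"unneth factor at $i\in T\sqcup U$ is represented by $\tau'$ or $\omega_i\tau'$, where $\tau'$ does not involve $i$. Up to such terms, an invariant with the symplectic form in two markings $i,j\in T$ is represented by $\Delta_{ij}\tau'$, where $\tau'$ involves neither marking. All of these are killed by $\Psi$, by Proposition \ref{prop:a}(2) and Lemma \ref{lem:fiber}(1). The symmetry conditions follow from those of $a$ and $\nu$, since $V$ has odd degree.

The constituents of $W$ have size $24$ and at most two rows. A constituent of $W\otimes\bigwedge^3V$ of size $21$ would arise by removing a box from each of three rows. So all its constituents have size at least $23$. It follows that
\begin{equation}\label{eq:HLfiber}
\Lambda\colon\big(H^{23}(C[S])\otimes W\otimes\textstyle\bigwedge^3V\big)^{\Sp}\longrightarrow\big(H^{2n-23}(C[S])\otimes W\otimes\bigwedge^3V\big)^{\Sp}
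\end{equation}
is bijective. In case (i) this is hard Lefschetz. In case (ii) it follows from Lemma \ref{lem:psi}, as the two sides have the same dimension.

\smallskip\noindent\textsc{Step 2: the correction.}
Let $\theta_0=\prod_{i=1}^{24}\Delta_{ii'}$. On the fiber, the component of $\Lambda\theta_0$ that is odd in every marking of $T$ lies in $H^{2n-22}(C[S])\otimes V^{\otimes T}$. The first factor has no constituent of size $24$, so the traceless part of this component is zero. By Lemma \ref{lem:fiber}(2), the class $\Lambda\theta_0$ is therefore a sum of three kinds of terms:
\begin{itemize}
\item terms $\tau'$, $\omega_i\tau'$ and $\Delta_{ij}\tau'$ as in Step 1, with $i,j\in T$;
\item an element of $\bb$;
\item an element of $\sum\nu_{ijk}A_{S,T}$.
\end{itemize}
Multiply by $a_T$ and push forward. Modulo $\lambda^2N$ only the last kind survives, and by Lemma \ref{lem:fiber}(1)
\[
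\Lambda\,\pi_*(\theta_0a_T)=\Psi(\tau)
\]
for some $\tau$ of complex degree $n+2$. We may take $\tau$ in the target of \eqref{eq:HLfiber}, so $\tau=\Lambda\tau_1$. Lift $\tau_1$ to $A_{S,T\sqcup U}$ and put
\[
\theta=\theta_0-\pi_*(\tau_1\nu_U),\qquad x=\pi_*(\theta a_T).
\]
Then $\Lambda x\in\lambda^2N$, and $\theta$ agrees with $\theta_0$ on smooth fibers.

\smallskip\noindent\textsc{Step 3: test classes.}
Let $C_0$ consist of three elliptic tails $E_1,E_2,E_3$ on a rational component. Taking $C$ near $C_0$, identify $V$ with $V_1\oplus V_2\oplus V_3$, where $V_k=H^1(E_k)$. Put $\mathcal I=(V^{\otimes24})^{\SL_2^3}$. This is the direct sum, over partitions $\{1,\dots,24\}=I_1\sqcup I_2\sqcup I_3$, of the spaces $\bigotimes_k(V_k^{\otimes I_k})^{\SL_2}$.

For each $I$ choose a linear map $z\colon(V_k^{\otimes I})^{\SL_2}\to R(\Mb_{1,I\sqcup\{*\}})$ that extends classes from a smooth fiber. Gluing to $\Mb_{0,3}$ defines a linear map
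\[
b\colon\mathcal I\to R^{15}(\Mb_{3,24}),\qquad v_1\otimes v_2\otimes v_3\mapsto\iota_*\big(z(v_1)\otimes z(v_2)\otimes z(v_3)\big).
\]
Over $C_0$, the class being pushed forward is $v$ itself, viewed on the fiber of $\Mb_{3,24}\to\Mb_3$. Note that $v$ vanishes on the components of this fiber that have a marking on the rational component of $C_0$.

For $A,B\in V$, the number $\langle v,A^{\otimes12}\otimes B^{\otimes12}\rangle$ is $\SL_2^3$-invariant. So it equals $P_v(d_1,d_2,d_3)$, where $d_k$ is the symplectic product of the $V_k$-components of $A$ and $B$, and $P_v$ is homogeneous of degree $12$. Every such polynomial occurs, as one sees by taking for $v$ products of the symplectic forms of the $V_k$. Let $F_v$ be obtained from $P_v$ by replacing $d_1^id_2^jd_3^k$ with $D^iG_2\,D^jG_2\,D^kG_2$.

Put $\rho=\prod_{j>24}\omega_j$ in case (i), and $\rho=1$ in case (ii). We claim that
\begin{equation}\label{eq:pairing}
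\int_{X_S}\varpi x\,\rho\,b(v)=c\,\phi(F_v),\qquad c\ne0 .
\end{equation}
Apply the splitting formula, and let $d_k$ be the degree on the $k$-th tail. Terms with some $d_k=0$ contribute elements of $\E_1\E_1$, which $\phi$ kills. For positive degrees there are $\sigma(d_1)\sigma(d_2)\sigma(d_3)$ triples of isogenies, each defining a map $f\colon C_0\to E$. The moduli space for one triple is the product of $E$, which records the image of the rational component, and the fiber over $C_0$.

On this product $\ev_i^*\alpha=\alpha+A_i$ and $\ev_i^*\beta=\beta+B_i$, with $A=f^*\alpha$ and $B=f^*\beta$. Integrating over $\star$, $\bullet$ and $E$ gives the factor $16$. What remains is the integral of
\[
\varpi\,\rho\,\theta\cdot v\cdot(A^{\otimes12}\otimes B^{\otimes12})_T
\]
over the fiber of $X_{S\sqcup T}\to\Mb_3$ at $C_0$. As $C_0$ is of compact type, all these classes extend over its deformation space. So we may integrate over a smooth fiber instead. There $\theta=\theta_0$, and the result is a fixed nonzero multiple of $P_v(d_1,d_2,d_3)$. The sum over positive degrees differs from a multiple of $F_v$ by an element of $\E_1\E_1$. This proves \eqref{eq:pairing}.

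\smallskip\noindent\textsc{Step 4: a test class killed by $\lambda^2$.}
The group $\SL_2^3$ contains a complex structure compatible with the symplectic form of $V$. So the form $\langle\ ,\ \rangle$ is definite on $\mathcal I$. Define $v\in\mathcal I$ by $\langle v,w\rangle=\phi(F_w)$ for all $w\in\mathcal I$. By \eqref{eq:phi} we have $v\ne0$, and hence $\phi(F_v)\ne0$.

Suppose $w$ is invariant under $\Sp(V_2\oplus V_3)$. Then $P_w$ is a polynomial in $d_1$ and $d_2+d_3$. So $F_w$ is a combination of the forms $D^iG_2\cdot D^j(G_2^2)\in\E_1\E_2$, and $\langle v,w\rangle=0$. Thus $v$ vanishes in the coinvariants of $\Sp(V_2\oplus V_3)$.

On the strata defining $b(v)$ we have $\lambda^2=2\sum_{k<l}\lambda_{(k)}\lambda_{(l)}$. Multiplying by $\lambda_{(2)}\lambda_{(3)}$ fixes $E_2$ and $E_3$. Write $v$ as a sum of tensors $v_1\otimes v'$, with $v_1\in(V_1^{\otimes I})^{\SL_2}$ and $v'\in(V_2\oplus V_3)^{\otimes I^c}$. Up to a constant, the contribution of $\lambda_{(2)}\lambda_{(3)}$ to $\lambda^2b(v)$ is the corresponding sum of classes
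\[
\iota_*\big(z(v_1)\otimes j_*v'\big),
\]
where $j$ is the inclusion of a fiber of $\Mb_{2,I^c\sqcup\{*\}}\to\Mb_{2,\{*\}}$ over a curve of compact type. The class $j_*v'$ is unchanged by parallel transport over the compact type locus, so it depends only on the image of $v'$ in the coinvariants of $\Sp(V_2\oplus V_3)$. This contribution therefore vanishes, and by symmetry so do the other two.

Hence $\lambda^2b(v)=0$, while $\int\varpi x\,\rho\,b(v)\ne0$ by \eqref{eq:pairing}. So $\varpi x\notin\lambda^2N$.
\end{proof}

\subsection{Genus three}

\begin{theorem}\label{thm:three}
Let $n\ge24$ and let $L$ be ample on $\Mb_{3,n}$. For all sufficiently large $t$, the class $L+t\lambda$ does not polarize $N(\Mb_{3,n})$.
\end{theorem}

\begin{proof}
The set of $t$ for which $L+t\lambda$ is a polarization is semialgebraic. If the theorem is false, this set contains a half-line, and after changing $L$ it contains all $t\ge0$. Apply Proposition \ref{prop:criterion}, with $\psi=0$, $d=n+6$ and $k=15$, to the class $x$ of Proposition \ref{prop:x}(i). It gives $x\in\lambda^2N$, a contradiction.
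\end{proof}

\subsection{Higher genus}

\begin{theorem}\label{thm:all}
Let $g\ge4$ and $n\ge26$, and let $L$ be ample on $\Mb_{g,n}$. For some $s,t\ge0$, the class $L+s\psi_n+t\lambda$ does not polarize $N(\Mb_{g,n})$.
\end{theorem}

\begin{proof}
Suppose all these classes are polarizations. Put $h=g-3$ and $X'=\Mb_{h,n-24}$. Consider the stratum
\[
\iota\colon Y=\Mb_{3,25}\times\Mb_{0,3}\times X'\longrightarrow\Mb_{g,n},
\]
where the first $24$ markings lie on the first factor and the marking $n$ lies on the rational bridge. This is a closed embedding of codimension two. Its normal bundle has Euler class $\psi'\otimes\psi''$, the product of the $\psi$ classes at the outer branches of the two nodes. The class $\psi_n$ vanishes on $Y$. Write $\iota^*L=L'+L''$.

Smoothing the first node gives a divisor $\iota'\colon\Mb_{3,26}\times X'\to\Mb_{g,n}$. Let $\pi\colon\Mb_{3,26}\to\Mb_{3,25}$ forget the remaining node, so that the marking $n$ becomes the last marking of $\Mb_{3,25}$. The comparison formula $\psi_n=\pi^*\psi'+[Y]$ gives
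\begin{equation}\label{eq:string}
\iota_*(u\otimes w)=\psi_n\,\iota'_*(\pi^*u\otimes w)-\iota'_*\big(\pi^*(\psi'u)\otimes w\big).
\end{equation}
There is a symmetric identity for the second node.

Let $j=1$ if $h=1$, and $j=3h-3$ otherwise. On $X'$ we have $\lambda^{j+1}=0$. The class $\lambda^j$ is a positive multiple of a fiber over $\Mb_{1,1}$ or $\Mb_h$, respectively. This fiber has dimension $f\ge1$, and $\int\lambda^j\psi''(L'')^{f-1}>0$.

The space $M=N(\Mb_{g,n})/\ker\lambda^j$ has degree $33+f$. By Lemma \ref{lem:descent} it is polarized by all $L+s\psi_n+t\lambda$. Take $x$ from Proposition \ref{prop:x}(ii) for the ample class $L'$, and put
\[
y=\iota_*(x\otimes1)\in M^{17}.
\]
Then $\lambda y=\psi_ny=0$ in $M$, and $Q(y)=0$ because $x^2=0$.

The class $L^fy$ is a combination of the classes $\iota_*\big((L')^ix\otimes(L'')^{f-i}\big)$. For $i=0$, use the symmetric form of \eqref{eq:string}. Its first term lies in $\psi_n\ker\lambda$. Its second term vanishes in $M$, since $\lambda^j\psi''(L'')^f=0$.

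For $i\ge1$, use \eqref{eq:string} itself. Again the first term lies in $\psi_n\ker\lambda$. For the second, we have $\psi'(L')^ix=\lambda^2u$ for some $u$, and $\lambda^3u=0$ because $\lambda x=0$. Hence, for every $w$,
\[
\tbinom{j+2}2\,\lambda^j(\lambda^2\pi^*u\otimes w)=\lambda^{j+2}(\pi^*u\otimes w),
\]
and the second term lies in $\lambda^2M$.

Proposition \ref{prop:criterion} now gives $\lambda^jy\in\psi_nN+\lambda^{j+2}N$. Restricting to $Y$, we obtain
\[
\psi'x\otimes\lambda^j\psi''\ \in\ \lambda^{j+2}N(Y)\ \subseteq\ \lambda^2N(\Mb_{3,25})\otimes N(X').
\]
Pairing the second factor with $(L'')^{f-1}$ gives $\psi'x\in\lambda^2N(\Mb_{3,25})$. This contradicts Proposition \ref{prop:x}.
\end{proof}

\section{A computation in weight thirty}\label{sec:thirty}

It remains to prove the two statements on modular forms used above. We use the Cohen--Kuznetsov series of $G_2$, see \cite{Zagier}:
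\[
J(z)=-\frac12+\sum_{j\ge1}c_j\,D^{j-1}G_2\;z^j,\qquad c_j=\frac1{(j-1)!\,j!}.
\]
The derivation $\mathfrak d=-\frac12\,\partial/\partial G_2$ has the modular forms as its kernel, and $[\mathfrak d,D]$ is multiplication by the weight. It follows that $\mathfrak dJ=zJ$. So if $\sum z_i=0$, the part of degree $s$ of $\prod J(z_i)$ is a modular form of weight $2s$. With $u(z)=\sum c_jz^j$, we have
\begin{equation}\label{eq:J}
J(z)=-\frac12-\frac z{24}+u(z)\,q+\frac32\,u(2z)\,q^2+\cdots .
\end{equation}

\subsection{Two factors}

\begin{lemma}\label{lem:twofactor}
A cusp form of weight $2s$ in $\E_1\E_1+\E_2$ vanishes if $s$ is odd, or if its coefficient of $q$ is zero.
\end{lemma}

\begin{proof}
We may assume $s\ge6$. Modulo $D\,\QM$ we have $D^iF\cdot D^jG\equiv(-1)^iF\,D^{i+j}G$. So, modulo derivatives, the weight $2s$ part of $\E_1\E_1+\E_2$ is spanned by $G_2D^{s-2}G_2$. For odd $s$ this form is congruent to its negative. Modular forms inject into $\QM/D\,\QM$, so the cusp forms in question form a space of dimension zero for odd $s$, and at most one for even $s$.

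For even $s$, the coefficient of $z^s$ in $J(z)J(-z)$ lies in this space. By \eqref{eq:J}, its coefficient of $q$ is $c_s\big(s(s-1)/12-1\big)\ne0$.
\end{proof}

\subsection{Three factors}

\begin{proposition}\label{prop:phi}
There is a linear form $\phi$ on $\QM$, zero outside weight $30$, that satisfies \eqref{eq:phi}.
\end{proposition}

\begin{proof}
The modular forms of weight $30$ form a space of dimension three, spanned by $G_{30}$ and two cusp forms. So there is a nonzero linear form $\phi$ on $\QM_{30}$ that kills $D\,\QM_{28}$, $G_{30}$ and $G_2D^{12}G_4$. As in the previous proof, it kills $\E_1\E_2+\E_3$. It is nonzero on some cusp form. So it suffices to find two independent cusp forms of weight $30$ in $\E_1\E_1\E_1$.

Let $z_1+z_2+z_3=0$. The part of degree $15$ of $J(z_1)J(z_2)J(z_3)$ is a cusp form $c_{15}(\Phi_1q+\Phi_2q^2+\cdots)$ in $\E_1\E_1\E_1$. Put $p_m=\sum z_i^m$ and $e_3=z_1z_2z_3$, and define
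\begin{gather*}
U_m(x,y)=\sum_{j=1}^{m-1}\binom mj\binom{m-2}{j-1}x^jy^{m-j},\\
\Sigma_1=\sum_{i<j}U_{15}(z_i,z_j),\qquad \Sigma_2=\sum_{i<j}z_k\,U_{14}(z_i,z_j),
\end{gather*}
where $k$ is the third index. Expanding \eqref{eq:J} gives
\begin{align*}
\Phi_1&=-\tfrac{33}8\,p_{15}+\tfrac{3185}{48}\,e_3p_{12},\\
\Phi_2&=256\,(-372\,p_{15}+3185\,e_3p_{12})-7\,\Sigma_1-\tfrac{455}4\,\Sigma_2 .
\end{align*}
The first row below contains the values at $(1,\zeta,\zeta^2)$, where $\zeta$ is a primitive cube root of unity. The second contains the coefficients of $\epsilon$ at $(1,-1+\epsilon,-\epsilon)$.
\[
\begin{array}{cccc|cc}
p_{15}&e_3p_{12}&\Sigma_1&\Sigma_2&\Phi_1&\Phi_2\\ \hline
3&3&-1882575&651462&2987/16&-117530787/2\\
15&2&-25770&1876&425/6&169235
\end{array}
\]
Both rows come from cusp forms with rational coefficients in $\E_1\E_1\E_1$. The two ratios $\Phi_2/\Phi_1$ have opposite signs, so the forms are independent.
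\end{proof}

As a check, the first evaluation in degree $6$ gives the ratio $-24$, and the second in degree $9$ gives $-528$. These are the coefficients of $q^2$ in the normalized cusp forms of weights $12$ and $18$.

\end{document}
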